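# Thin intersections of balls: an Osgood criterion and a sharp Euclidean criterion for hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterji and Niblo proved that a geodesic space is Gromov hyperbolic if and only if intersections of two balls lie at bounded Hausdorff distance from balls. Wenger showed that bounded multiplicative distortion suffices. We allow unbounded distortion, subject to an Osgood condition; logarithmic distortion is an example. The proof is quantitative and lowers the bound in Papasoglu's thin bigon theorem from doubly to singly exponential. We also prove a criterion with the sharp constant: a geodesic space is hyperbolic if and only if intersections of two balls are asymptotically no wider than in the Euclidean plane, and strictly thinner for one shape.

## 1. Introduction

Throughout, $X$ is a geodesic metric space, not assumed proper or complete. Distances are written $|xy|$ and balls are closed. A geodesic triangle is *$\delta$-slim* if each side lies in the $\delta$-neighbourhood of the other two. The space is *$\delta$-hyperbolic* if all its triangles are $\delta$-slim, and an *$\mathbb R$-tree* if it is $0$-hyperbolic.

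A *lens* is a nonempty intersection $L=B(x,s)\cap B(y,t)$ with $s+t>0$, together with these centres and radii. Its *shape* is $(s,t,|xy|)$. Its *size* and *overlap* are
$$R=s+t,\qquad e=s+t-|xy|.$$
An error term $o(R)$ means a function of $R$ alone whose ratio to $R$ tends to $0$ as $R\to\infty$.

### Known results

* Chatterji and Niblo [CN] proved that $X$ is hyperbolic if and only if every lens is at uniformly bounded Hausdorff distance from a ball.
* Wenger [W] proved the strongest extension I know of. Suppose there are constants $\lambda,C$ such that every lens contains a ball of some radius $\nu$ and lies in a ball of radius $\lambda\nu+C$. Then $X$ is hyperbolic, and it is an $\mathbb R$-tree if $C=0$. His method would also tolerate $o(R)$ in place of $C$. It needs linearity in $\nu$, which is what allows loops to be coned off by Lipschitz discs.
* Papasoglu [P] proved that a graph with uniformly thin geodesic bigons is hyperbolic. Pomroy extended this to almost-geodesic bigons in geodesic spaces (see [CN, Appendix]). The general bound recorded for the hyperbolicity constant is doubly exponential in the width of the bigons [DD, §3.1].

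In other directions, [GP] gives averaged bigon criteria for graphs, and [YZ] gives counterexamples for non-geodesic spaces.

### New results

An *Osgood gauge* is a continuous, concave, nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$ and satisfies
$$\int_0^1\frac{d\tau}{\varphi(\tau)}=\infty .$$
Examples are $\lambda\tau$ and $\lambda\tau\log(2+1/\tau)$ for any $\lambda>0$. There are also gauges equal to $\lambda\tau\log(1/\tau)\log\log(1/\tau)$ near $0$.

**Theorem 1.** *The following are equivalent.*

1. *$X$ is hyperbolic.*
2. *For some Osgood gauge $\varphi$, every lens is within Hausdorff distance $R\varphi(e/R)+o(R)$ of a ball.*
3. *For some Osgood gauge $\varphi$, every lens contains a ball of some radius $\nu$ and lies in a ball of radius $R\varphi(\nu/R)+o(R)$.*
4. *For some Osgood gauge $\varphi$, every lens has diameter at most $R\varphi(e/R)+o(R)$.*

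*If one of (2)–(4) holds without the error term, then $X$ is an $\mathbb R$-tree.*

The implication (2)⇒(1) contains the criterion of Chatterji and Niblo. Wenger's criterion follows from (3)⇒(1) with $\varphi(\tau)=\lambda\tau$. His constant distortion $\lambda$ can now be replaced by, for example, $\lambda\log(2+R/\nu)$.

For the quantitative version, put
$$\Phi(R,e)=\sup\{\operatorname{diam}L:\ L\text{ is a lens of size}\le R\text{ and overlap}\le e\}.$$

**Theorem 2.** *Let $\rho>0$, $\lambda\ge1$ and $R\in(0,\infty]$. If $\Phi(R,\rho)\le\lambda\rho$, then every geodesic triangle of perimeter at most $R/4$ is $2^{100\lambda}\rho$-slim.*

**Corollary 3.**

(a) *If $X$ is not hyperbolic, then for every positive function $\rho(R)=o(R)$,*
$$\limsup_{R\to\infty}\frac{\Phi(R,\rho(R))}{\rho(R)\log_2(R/\rho(R))}\ge\frac1{100}.$$

(b) *Let $X$ be a connected graph with unit edges. Suppose $|\gamma(t)\gamma'(t)|\le b$ for all $t$ whenever $\gamma,\gamma'$ are unit-speed geodesics with the same endpoints, these being vertices or midpoints of edges. Then $X$ is $2^{1000b+1200}$-hyperbolic.*

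The Papasoglu–Pomroy theorem says that $\Phi(R,1)$ is unbounded in a non-hyperbolic space. Part (a) gives a logarithmic rate. Part (b) removes one exponential from Papasoglu's bound.

The last theorem reaches the Euclidean threshold. Let $W(s,t,d)$ be the diameter of a lens of shape $(s,t,d)$ in the Euclidean plane.

**Theorem 4.** *$X$ is hyperbolic if and only if both of the following hold.*

* **(E)** *Every lens, of shape $(s,t,d)$ say, has diameter at most $W(s,t,d)+o(R)$.*
* **(S)** *There are $\theta<1$ and one triple of positive numbers $(s_0,t_0,d_0)$, with $d_0<s_0+t_0$, such that for all large $r$ every lens of shape $(rs_0,rt_0,rd_0)$ has diameter at most $\theta rW(s_0,t_0,d_0)$.*

*If (E) holds without the error term and (S) holds for all $r>0$, then $X$ is an $\mathbb R$-tree.*

The Euclidean plane shows that the condition $\theta<1$ is sharp. The proof also gives rigidity: a non-hyperbolic space satisfying (E) contains almost isometric copies of every finite subset of the Euclidean plane, at arbitrarily large scales. Theorem 4 is a metric counterpart of the theorems of Day [D] and Nordlander [N] on the modulus of convexity of normed spaces.

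I do not claim that the Osgood condition or the exponential in Theorem 2 is optimal. The Euclidean plane shows that Theorem 1 fails for $\varphi(\tau)=\sqrt{2\tau}$. The gauges in between are not settled here.

**Methods.** Theorems 1 and 2 rest on a contraction lemma (§3). It refines Papasoglu's idea of comparing different places at which to cross between two geodesics; see [P] and [CN, §1]. Theorem 4 uses Wenger's combination of loop integrals and metric differentiation [W]. His Lipschitz discs are not available under our hypothesis, so we construct a Sobolev homotopy by Birkhoff's curve shortening (§6).

## 2. Preliminaries

We use the following published facts.

**(F1)** [FS, Theorem 1 and §3] $X$ is hyperbolic if and only if all its asymptotic cones are $\mathbb R$-trees. It is also hyperbolic if triangles of perimeter at most $R$ are $o(R)$-slim. Both statements go back to Gromov. Asymptotic cones of geodesic spaces are geodesic.

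**(F2)** [CN, §3], [W, §3] If $X$ is hyperbolic, there is $C$ such that every lens satisfies $B(c,\nu)\subset L\subset B(c,\nu+C)$ for some $c$ and some $\nu\le e/2$. In particular $\operatorname{diam}L\le e+2C$.

**(F3)** [K] Let $h$ be a Lipschitz map from $\mathbb R^2$ to a metric space. For almost every $p$ there is a seminorm $\|\cdot\|_p$ such that
$$|h(p+v)\,h(p+v')|=\|v-v'\|_p+o(|v|+|v'|)\qquad(v,v'\to0).$$

**(F4)** (See [H].) For continuous $u\in W^{1,2}_{\rm loc}(\mathbb R^2)$ and all $p\neq q$,
$$|u(p)-u(q)|\le c\,|p-q|\,\big(\mathcal M|\nabla u|(p)+\mathcal M|\nabla u|(q)\big).$$
Here $c$ is an absolute constant and $\mathcal M$ is the Hardy–Littlewood maximal operator.

The next observation appears in both [CN] and [W].

**Lemma 5.** *If $L$ is a lens of overlap $e$, then either $\operatorname{diam}L\le2e$, or every ball $B(\xi,\nu)\subset L$ has $\nu\le e$.*

*Proof.* Write $L=B(x,s)\cap B(y,t)$. If $x\in L$, then $e\ge s$, so $\operatorname{diam}L\le2e$. Otherwise $|x\xi|>\nu$. The point of a geodesic $[\xi,x]$ at distance $\nu$ from $\xi$ lies in $L$, so $|xy|\le(s-\nu)+t$. ∎

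**Lemma 6.** *Let $F$ be an upper semicontinuous function of the shape, homogeneous of degree one. If all lenses in $X$ have diameter at most $F+o(R)$, then all lenses in any asymptotic cone of $X$ have diameter at most $F$.*

*Proof.* Let $z,z'\in B(x,s)\cap B(y,t)$ in a cone with scaling factors $r_n\to\infty$. Choose representing sequences and put
$$s_n=\max(sr_n,|x_nz_n|,|x_nz_n'|),\qquad t_n=\max(tr_n,|y_nz_n|,|y_nz_n'|).$$
Apply the hypothesis to $B(x_n,s_n)\cap B(y_n,t_n)$, divide by $r_n$, and pass to the ultralimit. ∎

This applies to $F=R\varphi(e/R)$. It also applies to $F=W$, which is upper semicontinuous by compactness.

## 3. The contraction lemma

Let $\gamma,\gamma':[0,T]\to X$ be unit-speed geodesics issuing from the same point $o$, and put $g(t)=|\gamma(t)\gamma'(t)|$. If $g(T)\le K$, then both $\gamma(t)$ and $\gamma'(t)$ lie in $B(o,t)\cap B(\gamma(T),T-t+K)$. Hence
$$g(T)\le K\quad\Longrightarrow\quad g\le\Phi(T+K,K)\ \text{ on }[0,T].\tag{3.1}$$
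If $\gamma,\gamma'$ are initial parts of geodesics from $o$ to $z,z'$, and $T=\min(|oz|,|oz'|)$, then
$$g(T)\le2|zz'|.\tag{3.2}$$

For $I=[a,b]\subset[0,T]$, define the *crossing cost*
$$c(I)=|\gamma(a)\gamma'(b)|-(b-a).$$
Comparing distances from $o$ shows that $c(I)\ge0$. The triangle inequality gives $c(I)\le c(J)$ whenever $J\subset I$. Since $c([t,t])=g(t)$, we have
$$0\le c(I)\le\min_I g.\tag{3.3}$$
The *central quarter* of $I$ is the concentric interval of length $|I|/4$.

**Lemma 7.** *Let $n\ge2$ and $M_0>0$. Let $\eta_2,\dots,\eta_n>0$ satisfy $\sum_j\eta_j\ge1$. Suppose that*
$$\Phi(2\cdot4^jM,\ \eta_jM)\le M/8\quad\text{for }2\le j\le n\text{ and }\min(1,\eta_n)M_0\le M\le M_0.\tag{3.4}$$
*If $g\le M_0$ on an interval $I_0\subset[0,T]$ of length $4^nM_0$, then $g\le M_0/4$ on its central quarter.*

*Proof.* Call $(I,M,j)$ a *state* if $|I|=4^jM$ and $g\le M$ on $I$. By (3.3), every state has $c(I)/M\le1$. Starting from $(I_0,M_0,n)$, make the following moves as long as $j\ge2$.

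* **Move A.** If $g(r)>M/4$ for some $r$ in the central quarter of $I$, pass to $(I',M,j-1)$. Here $I'$ is whichever of the first and last quarters of $I$ has the larger crossing cost.
* **Move B.** Otherwise pass to $(I',M/4,j)$, where $I'$ is the central quarter.

We claim that Move A, when $M$ is in the range of (3.4), gives
$$c(I')>c(I)+\eta_jM.\tag{3.5}$$
Write $I=[a,b]$ and $\bar c=c(I')$, so that $\bar c\le M\le|I|/16$. The interval $[a,r]$ contains the first quarter of $I$, and $[r+\bar c,b]$ contains the last. Both therefore have crossing cost at most $\bar c$. Put
$$x=\gamma(a),\qquad y=\gamma'(b),\qquad z=\gamma'(r),\qquad z'=\gamma(r+\bar c).$$
Then
$$|xz|\le r-a+\bar c=|xz'|,\qquad |z'y|\le b-r=|zy|.$$
So $z$ and $z'$ lie in the lens $B(x,r-a+\bar c)\cap B(y,b-r)$. Its size is at most $2|I|$ and its overlap is $\bar c-c(I)$.

Comparing distances from $o$ gives $|zz'|\ge\bar c$. Hence
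$$M/4<g(r)\le|zz'|+\bar c\le2|zz'|.$$
Thus the lens has diameter greater than $M/8$. By (3.4) its overlap exceeds $\eta_jM$, which proves (3.5).

Suppose the lemma fails. Then the first move is A. After it, every state satisfies $M\ge c(I)>\eta_nM_0$, because $c$ does not decrease when the interval shrinks. So $M$ stays in the range of (3.4), and only finitely many B-moves occur.

Consequently an A-move is made for each of $j=n,\dots,2$. Each raises $c(I)/M$ by more than $\eta_j$, and B-moves do not lower this ratio. The final state has $c(I)/M>1$, a contradiction. ∎

Put $A=4^n$. Each application of Lemma 7 divides a bound $M_0$ for $g$ by four, at the price of removing length $AM_0/2$ from each end of the interval. These lengths form a geometric series. So if (3.4) holds for $M_0=M,M/4,\dots,M/4^{i-1}$, then
$$g\le M\text{ on }[0,T]\quad\Longrightarrow\quad g\le4^{-i}M\text{ on }[AM,\,T-AM].\tag{3.6}$$

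## 4. Proof of Theorem 1

**Proposition 8.** *If every lens in $X$ has diameter at most $R\varphi(e/R)$ for an Osgood gauge $\varphi$, then $X$ is an $\mathbb R$-tree.*

*Proof.* The function $R\varphi(e/R)$ is nondecreasing in $e$ and, by concavity, in $R$. Hence $\Phi(R,e)\le R\varphi(e/R)$. In particular $\Phi(R,0)=0$, so geodesics are unique. For $j\ge2$ set
$$\tau_j=\max\{\tau\in[0,1]:\varphi(\tau)\le4^{-j}/16\},\qquad\eta_j=2\cdot4^j\tau_j.$$
Then $\Phi(2\cdot4^jM,\eta_jM)\le M/8$ for every $M>0$. The $\tau_j$ are positive and decrease to $0$, and $1/\varphi\le64\cdot4^j$ on $(\tau_{j+1},\tau_j]$. Therefore
$$\infty=\int_0^{\tau_2}\frac{d\tau}{\varphi(\tau)}\le32\sum_{j\ge2}\eta_j.$$
Choose $n$ with $\sum_{j=2}^n\eta_j\ge1$. Then (3.6) holds for all $M$ and $i$. Letting $i\to\infty$ and using uniqueness of geodesics, we get
$$g\le M\text{ on }[0,T]\text{ and }T\ge2AM\quad\Longrightarrow\quad\gamma=\gamma'\text{ on }[0,T-AM].\tag{4.1}$$

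Fix $o,y\in X$ and $0<s<|oy|$. For $|oz|>s$, let $\pi(z)$ be the point of $[o,z]$ at distance $s$ from $o$. As $z'\to z$, the bound for $g$ given by (3.1) and (3.2) tends to $0$. So (4.1) shows that $\pi$ is locally constant.

Let $p:[0,1]\to X$ be any path from $o$ to $y$, and let $u_0$ be the last time at which $|o\,p(u_0)|=s$. Then $\pi\circ p$ is constant on $(u_0,1]$, with value $\pi(y)$. Hence
$$|p(u)\,\pi(y)|=|o\,p(u)|-s\to0\qquad(u\downarrow u_0),$$
so $p(u_0)=\pi(y)$. Thus every path from $o$ to $y$ contains $[o,y]$, and all triangles are $0$-slim. ∎

*Proof of Theorem 1.* By (F2), (1) implies (2) and (3).

Suppose a lens $L$ is at Hausdorff distance less than $h$ from a ball $B$. Then $B$ lies in $B(x,s+h)\cap B(y,t+h)$, which has overlap $e+2h$. Lemma 5 gives $\operatorname{diam}B\le2e+4h$, so $\operatorname{diam}L\le2e+6h$. Thus (2) implies (4) with gauge $6\varphi(\tau)+2\tau$. Lemma 5 also shows that (3) implies (4) with gauge $2\varphi(\tau)+2\tau$.

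Both are Osgood gauges, since $\varphi(\tau)\ge\varphi(1)\tau$ on $[0,1]$. Neither implication introduces an error term if there was none.

Finally assume (4). By Lemma 6 and Proposition 8, all asymptotic cones of $X$ are $\mathbb R$-trees, so (F1) gives (1). If there is no error term, Proposition 8 applies to $X$ itself. ∎

## 5. Proofs of Theorem 2 and Corollary 3

**Lemma 9.** *For every integer $k\ge1$, we have $\Phi(R,k\rho)\le2k\,\Phi(R,\rho)$.*

*Proof.* Let $z\in B(x,s)\cap B(y,t)$, where $S=s+t\le R$ and $S-|xy|\le k\rho$. Choose a 1-Lipschitz path $p:[0,S]\to X$ from $x$ to $y$ with $p(s)=z$. The function $\epsilon(u)=u-|x\,p(u)|$ is continuous and nondecreasing, with $\epsilon(0)=0$ and $\epsilon(S)\le k\rho$. Choose $0=u_0\le\dots\le u_k=S$ with $\epsilon(u_{i+1})-\epsilon(u_i)\le\rho$.

Let $p_i$ be the path that waits at $x$ until time $\epsilon(u_i)$, follows a unit-speed geodesic to reach $p(u_i)$ at time $u_i$, and then follows $p$. The paths $p_i$ and $p_{i+1}$ agree outside $[\epsilon(u_i),u_{i+1}]$. At a time $u$ in this interval, both lie in
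$$B(x,\,u-\epsilon(u_i))\cap B(p(u_{i+1}),\,u_{i+1}-u).$$
This has size at most $R$ and overlap $\epsilon(u_{i+1})-\epsilon(u_i)\le\rho$. Since $p_0=p$, we get $|z\,p_k(s)|\le k\Phi(R,\rho)$. The path $p_k$ can be chosen independently of $z$, and the lemma follows. ∎

*Proof of Theorem 2.* Put $\mu=4\lambda$. By Lemma 9,
$$\Phi(R,e)\le\mu e\qquad(e\ge\rho).\tag{5.1}$$
Define
$$\eta=\frac1{8\mu},\qquad n=\lceil8\mu\rceil+1,\qquad A=4^n,\qquad m=\frac{\rho}{\eta^2},$$
$$\ell=2\mu Am,\qquad k_0=\lceil\log_2(4\ell/m)\rceil,\qquad E=(6k_0+12)\ell.$$
Then $A\le2^{64\lambda+4}$, $m=2^{10}\lambda^2\rho$ and $k_0\le75\lambda$. Hence
$$\mu E\le2^{28}\lambda^52^{64\lambda}\rho\le2^{100\lambda}\rho.$$
We show that triangles of perimeter at most $R/4$ are $\mu E$-slim. We may assume $R\ge\mu E$, since otherwise this is trivial. In particular $R\ge4\ell\ge4m$.

**Step 1: halving.** In the notation of §3,
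$$T\le R/4\text{ and }g(T)\le2m\quad\Longrightarrow\quad g\le m\text{ on }[\ell,T-\ell].\tag{5.2}$$
Indeed, (3.1) and (5.1) give $g\le2\mu m$. Take all $\eta_j=\eta$. Then (3.4) follows from (5.1) whenever $m\le M_0\le2\mu m$: the sizes involved are at most $2\ell\le R$, and the overlaps are at least $\eta^2m=\rho$. Now apply (3.6) until the bound is at most $m$.

**Step 2: chains.** Fix a triangle of perimeter at most $R/4$, with a vertex $o$ and opposite side $\Sigma$. For each $z\in\Sigma$ choose a unit-speed geodesic $\gamma_z$ from $o$ to $z$. For real $H\le\min(|oz|,|oz'|)$, write $z\sim_Hz'$ if
$$|\gamma_z(t)\gamma_{z'}(t)|\le m\quad\text{for }\ell\le t\le H.$$
This is vacuous when $H<\ell$. By (5.2),
$$z\sim_Hz'\text{ and }z'\sim_Hz''\quad\Longrightarrow\quad z\sim_{H-\ell}z''.\tag{5.3}$$
The triangle inequality gives, in both cases $H<\ell$ and $H\ge\ell$,
$$z\sim_Hz'\quad\Longrightarrow\quad|zz'|\le|oz|+|oz'|-2H+2\ell.\tag{5.4}$$
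If a segment $[z,z']\subset\Sigma$ has length at most $2^km$ and distance at least $D$ from $o$, then
$$z\sim_{D-(k+1)\ell}z'.\tag{5.5}$$
For $k=0$ this follows from (3.2) and (5.2). For larger $k$, bisect the segment and use (5.3).

**Step 3: nearest points.** Let $p\in\Sigma$ be nearest to $o$, put $D=|op|$, and let $y$ be an endpoint of $\Sigma$. We claim that
$$|op|+|py|\le|oy|+E.\tag{5.6}$$
By (5.4) and (5.5), each $z\in[p,y]$ with $|pz|\le2^km$ satisfies
$$|oz|\ge D+|pz|-2(k+2)\ell.\tag{5.7}$$
This proves (5.6) if $|py|\le2^{k_0}m$.

Otherwise let $k_1\ge k_0$ be the largest integer with $2^{k_1}m<|py|$. For $k_0\le k\le k_1$, let $z_k\in[p,y]$ be at distance $2^km$ from $p$, and put $z_{k_1+1}=y$. By (5.7), the segment $[z_k,z_{k+1}]$ has distance at least $D+2^km-2(k+3)\ell$ from $o$. So (5.5) gives
$$z_k\sim_{H_k}z_{k+1},\qquad\text{where }H_k=D+2^km-(3k+7)\ell.$$
Since $2^km\ge4\ell$, we have $H_{k+1}-\ell\ge H_k$. Downward induction with (5.3) now gives $z_k\sim_{H_k-\ell}y$. In particular $z_{k_0}\sim_{D-(3k_0+4)\ell}y$.

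Also $p\sim_{D-(k_0+1)\ell}z_{k_0}$ by (5.5). Hence $p\sim_{D-(3k_0+5)\ell}y$, and (5.4) gives (5.6).

**Step 4: slimness.** Let $q\in[p,y]$. By (5.6), the lens $B(o,|oq|)\cap B(y,|qy|)$ has overlap at most $E$. It has size at most $R$, contains $q$, and meets the side $[o,y]$. By (5.1), $q$ is within $\mu E$ of that side. Since $y$ was either endpoint of $\Sigma$, this covers every point of $\Sigma$. ∎

*Proof of Corollary 3.* (a) Otherwise there is $0<c<1/100$ such that, for large $R$, Theorem 2 applies with $\rho=\rho(R)$ and $\lambda=c\log_2(R/\rho)$. Triangles of perimeter at most $R/4$ are then slim with constant $\rho(R/\rho)^{100c}=o(R)$. By (F1), $X$ is hyperbolic.

(b) Geodesics from a vertex $x$ to two adjacent vertices are $b$-close at all common times. Indeed, if their lengths are equal, extend both to the midpoint of the edge. Otherwise extend the shorter one along the edge.

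Let $x,y,z$ be vertices with $|xz|+|zy|\le|xy|+4$. Fix a geodesic $\gamma$ from $x$ to $y$, and put $t_z=\max(0,|xz|-4)$. Along a geodesic $z=v_0,\dots,v_k=y$, at most four edges fail to increase the distance from $x$. In particular $|xv_i|\ge t_z$ for all $i$.

Choose geodesics $\gamma_i$ from $x$ to $v_i$, taking $\gamma_{i+1}$ to extend $\gamma_i$ whenever the distance increases. The point $\gamma_i(t_z)$ changes at most four times, by at most $b$ each time. Comparing $\gamma_k$ with $\gamma$ gives $|z\,\gamma(t_z)|\le4+5b$.

Now let $z,z'$ lie in a lens of overlap at most $1$ with centres $x,y$. Then $|xz|$ and $|xz'|$ differ by at most $1$. Move all four points to nearest vertices, which changes each distance by at most $1$. The preceding estimate applies to both $z$ and $z'$, and $|t_z-t_{z'}|\le3$. Hence
$$\Phi(\infty,1)\le1+2(4+5b)+3=10b+12.$$
Apply Theorem 2. ∎

## 6. Curve shortening in spaces with uniformly convex balls

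In this section $Y$ is a geodesic space with the following property for some $\kappa>0$: for all $x,z,z'$ and every midpoint $m$ of $z,z'$,
$$|xm|^2\le\max(|xz|,|xz'|)^2-\tfrac\kappa4|zz'|^2.\tag{6.1}$$
Say that a normed plane $V$ is *finitely representable* in $Y$ if, for every finite $F\subset V$ and every $\varepsilon>0$, there are $r>0$ and $f:F\to Y$ such that
$$\big|\,r^{-1}|f(u)f(v)|-\|u-v\|\,\big|\le\varepsilon\qquad(u,v\in F).$$

**Theorem 10.** *If $Y$ satisfies (6.1), then either $Y$ is an $\mathbb R$-tree or some normed plane is finitely representable in $Y$.*

Flat plane theorems such as the one in [DL] assume convexity of the distance between geodesics. Condition (6.1) concerns only the shape of balls.

By repeated bisection, (6.1) implies that balls are convex. It also gives, in $Y$,
$$\Phi(R,e)^2\le8Re/\kappa.\tag{6.2}$$
To see this, let $m$ be a midpoint of $z,z'\in B(x,s)\cap B(y,t)$. Then $|ym|\le t$, so $s-e\le|xm|\le s$. Therefore $\frac\kappa4|zz'|^2\le s^2-|xm|^2\le2se$.

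Let $\mathcal L$ be the set of 1-Lipschitz maps $\mathbb R/\mathbb Z\to Y$, with the metric
$$d_2(\alpha,\beta)=\Big(\int_0^1|\alpha(u)\beta(u)|^2\,du\Big)^{1/2}.$$

**Lemma 11.** *Let $\gamma\in\mathcal L$ have constant speed, and let $0<\sigma<1$. There is $C=C(\kappa,\sigma)$ with the following property. For every $N\ge2$ there is a finite chain in $\mathcal L$, from $\gamma$ to a $\sigma$-Lipschitz loop, whose steps have length at most $C/N$ and total length at most $C$. All its loops lie in $B(\gamma(0),1)$.*

*Proof.* Put $\gamma_0=\gamma$. Given a loop $\gamma_k$ of constant speed $L_k>\sigma$, perform the following stage.

* Replace $\gamma_k$ by a constant-speed geodesic on each interval $[\frac iN,\frac{i+1}N]$. Call the resulting polygon $\alpha_k$.
* Do the same to $\alpha_k$ on each interval $[\frac{i-1/2}N,\frac{i+1/2}N]$. Call the result $\beta_k$.
* Let $\gamma_{k+1}$ be the constant-speed reparametrization of $\beta_k$ with the same value at $0$.

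Stop when $L_k\le\sigma$. The loops $\alpha_k$ and $\beta_k$ are $L_k$-Lipschitz. Put $\Delta_k=L_k-L_{k+1}\ge0$, so that $\sum_k\Delta_k\le1$.

*Number of stages.* Let $r_k$ be the maximal distance from $\gamma(0)$ to a point of $\gamma_k$. Convexity of balls gives $r_{k+1}\le r_k\le1$.

If some side of $\alpha_k$ has length at most $\sigma/(2N)$, then $\Delta_k\ge\sigma/(2N)$. This happens at most $2N/\sigma$ times.

Otherwise apply (6.1) to the vertices of $\beta_k$, which are the midpoints of the sides of $\alpha_k$. Together with convexity of balls, this gives
$$r_{k+1}^2\le r_k^2-\frac{\kappa\sigma^2}{16N^2}.$$
This happens at most $16N^2/(\kappa\sigma^2)$ times. So there are at most $C_1(\kappa,\sigma)N^2$ stages.

*Length of a stage.* Consider one interval in either replacement, and let $c_i$ be the length of the new geodesic on it. At each time in that interval, the old and new paths lie in a common lens of size $L_k/N$ and overlap $L_k/N-c_i$. These $N$ overlaps sum to at most $\Delta_k$. With $K=\sqrt{8/\kappa}$, (6.2) therefore gives
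$$d_2(\gamma_k,\alpha_k),\ d_2(\alpha_k,\beta_k)\ \le\ \frac{K\sqrt{\Delta_k}}N\ \le\ \min\Big(\frac KN,\ \frac K2\big(\Delta_k+N^{-2}\big)\Big).$$

Write $\beta_k=\tilde\beta\circ a$, where $\tilde\beta$ has unit speed and $a:[0,1]\to[0,L_{k+1}]$ is the arclength function. Since $a$ is $L_k$-Lipschitz, both $a(u)$ and $L_{k+1}u$ lie in $[L_ku-\Delta_k,\,L_ku]$. So the loops
$$u\mapsto\tilde\beta\big((1-\tfrac jN)a(u)+\tfrac jNL_{k+1}u\big),\qquad j=0,\dots,N,$$
join $\beta_k$ to $\gamma_{k+1}$ in $\mathcal L$ by steps of length at most $\Delta_k/N$.

Stage $k$ thus has total length at most $(K+1)\Delta_k+KN^{-2}$. The sum over all stages is at most $K+1+KC_1$. ∎

*Proof of Theorem 10.* Suppose that neither alternative holds.

**Step 1: a nonzero loop integral** (as in [W]). Some triangle has a point $q$, on a side $[x,y]$, at distance $\varepsilon>0$ from the other two sides. Rescale so that the perimeter is $1$. Let $\gamma$ traverse the triangle at unit speed, running from $x$ to $y$ on that side. Define the 1-Lipschitz functions
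$$f_1(z)=\max(0,\varepsilon-|qz|),\qquad f_2(z)=|xz|.$$
For a Lipschitz loop $\alpha$, put
$$J(\alpha)=\int_0^1(f_1\circ\alpha)\,(f_2\circ\alpha)'\,du.$$
Then $J(\gamma)=\varepsilon^2$. Subtracting a constant from $f_1$ does not change $J$, so $|J(\alpha)|\le\sigma^2$ for every $\sigma$-Lipschitz loop $\alpha$. Fix $\sigma=\varepsilon/2$.

**Step 2: a limiting homotopy.** Parametrize the $N$-th chain of Lemma 11 by accumulated length. This gives a piecewise constant map $H_N:\mathbb R\to\mathcal L$ with
$$d_2(H_N(\tau),H_N(\tau'))\le|\tau-\tau'|+C/N.$$
It equals $\gamma$ for $\tau\le0$ and a fixed $\sigma$-Lipschitz loop for $\tau\ge C$.

Let $\hat Y\supset Y$ be the ultrapower of $(Y,\gamma(0))$ along a nonprincipal ultrafilter. The formulas for $f_1$, $f_2$ and $J$ make sense in $\hat Y$. Let $H(\tau,u)\in\hat Y$ be the point represented by $(H_N(\tau)(u))_N$.

The functions $u\mapsto|H_N(\tau)(u)\,H_N(\tau')(u)|$ are uniformly bounded and 2-Lipschitz, so they converge uniformly along the ultrafilter. Hence $H$ is 1-Lipschitz in $u$, and
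$$\int_0^1|H(\tau,u)\,H(\tau',u)|^2\,du\le|\tau-\tau'|^2.\tag{6.3}$$
A 2-Lipschitz function with small $L^2$ norm is uniformly small, so $H$ is continuous. Also $H(\tau,\cdot)=\gamma$ for $\tau\le0$, and $H(\tau,\cdot)$ is a fixed $\sigma$-Lipschitz loop $\gamma_*$ for $\tau\ge C$.

**Step 3: Sobolev regularity.** By (6.3), the functions
$$G_j(\tau,u)=j\,|H(\tau+1/j,u)\,H(\tau,u)|$$
are bounded in $L^2(\mathbb R\times\mathbb R/\mathbb Z)$. Let $G$ be a weak subsequential limit.

For any 1-Lipschitz $f:\hat Y\to\mathbb R$, the corresponding difference quotients of $f\circ H$ are dominated by $G_j$. So $f\circ H\in W^{1,2}_{\rm loc}$, with $|\partial_\tau(f\circ H)|\le G$ and $|\partial_u(f\circ H)|\le1$ almost everywhere.

Regard $H$ and $G$ as maps on $\mathbb R^2$ that are periodic in $u$. Applying (F4) to distance functions $f$ shows that $H$ is Lipschitz on each set
$$E_k=\{\mathcal M(1+G)\le k\},\qquad k\in\mathbb N.$$
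These sets cover almost all of $\mathbb R^2$, because the integrals of $G$ over unit squares are uniformly bounded.

**Step 4: the Jacobian vanishes.** The image of $H$ is compact, so it embeds isometrically in $\ell^\infty$. Extend $H|_{E_k}$ to a Lipschitz map $h_k:\mathbb R^2\to\ell^\infty$. Extend $f_1,f_2$ from the image of $H$ to Lipschitz functions on $\ell^\infty$.

Let $p\in E_k$ be a density point at which (F3) holds for $h_k$. For any finite $F\subset\mathbb R^2$, the set $p+rF$ lies within $o(r)$ of $E_k$ as $r\to0$. If $\|\cdot\|_p$ were a norm, it would therefore be finitely representable in $\hat Y$, and hence in $Y$. We assumed this is not the case. So $\|v\|_p=0$ for some $v\ne0$.

The derivatives of $f_1\circ h_k$ and $f_2\circ h_k$ at $p$, if they exist, both vanish on $v$. Put $F_i=f_i\circ H$. Sobolev functions that agree on a set have equal gradients almost everywhere on that set. It follows that
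$$\partial_\tau F_1\,\partial_uF_2-\partial_uF_1\,\partial_\tau F_2=0\quad\text{almost everywhere.}$$

**Step 5: Stokes' formula.** We have
$$J(\gamma_*)-J(\gamma)=\int_{-1}^{C+1}\!\int_0^1\big(\partial_\tau F_1\,\partial_uF_2-\partial_uF_1\,\partial_\tau F_2\big)\,du\,d\tau=0.$$
To justify the first equality, mollify $F_1$ and $F_2$. Their gradients converge in $L^2$ on this cylinder. The boundary terms converge because, near each boundary circle, the $F_i$ are Lipschitz functions of $u$ alone.

Thus $\varepsilon^2=J(\gamma_*)\le\varepsilon^2/4$, a contradiction. ∎

## 7. Proof of Theorem 4

**Proposition 12.** *Let $Y$ be a geodesic space in which every lens of shape $(s,t,d)$ has diameter at most $W(s,t,d)$. Then either $Y$ is an $\mathbb R$-tree or the Euclidean plane is finitely representable in $Y$.*

*Proof.* Let $x\in Y$ and let $m$ be a midpoint of $z\ne z'$. Put
$$s=\max(|xz|,|xz'|),\qquad t=|zz'|/2,\qquad d=|xm|.$$
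The lens $B(x,s)\cap B(m,t)$ contains $z$ and $z'$, so $W(s,t,d)\ge2t$. Hence the Euclidean lens of this shape contains two antipodal points of its disc of radius $t$. The parallelogram law gives $d^2+t^2\le s^2$. This is (6.1) with $\kappa=1$.

Suppose $Y$ is not an $\mathbb R$-tree. By Theorem 10, some normed plane $V$ is finitely representable in $Y$. The limiting argument of Lemma 6 shows that lenses in $V$ also have diameter at most $W$. So $V$ satisfies (6.1) with $\kappa=1$, and in particular
$$\|u\|=\|v\|=1\quad\Longrightarrow\quad\|u+v\|^2+\|u-v\|^2\le4.$$

This forces $V$ to be Euclidean, by the following classical ellipse argument (compare [D]). Let $|\cdot|\le\|\cdot\|$ be the Euclidean norm defined by the centred ellipse of least area containing the unit ball of $V$. The contact set $Z=\{u:|u|=\|u\|=1\}$ is closed and symmetric. By minimality, it contains two independent vectors. For independent $u,v\in Z$,
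$$4=|u+v|^2+|u-v|^2\le\|u+v\|^2+\|u-v\|^2\le4,$$
so $(u+v)/|u+v|\in Z$. Any arc of the ellipse complementary to $Z$ is shorter than a half-turn, so its midpoint would lie in $Z$. Hence there is no such arc, and $\|\cdot\|=|\cdot|$. ∎

*Proof of Theorem 4.* Suppose $X$ is hyperbolic. By (F2), every lens has diameter at most $\min(e+2C,2s,2t)$. A Euclidean lens meets a line through its centres in a segment of length $\min(e,2s,2t)$. This gives (E). Condition (S) holds for the shape $(1,1,1)$, which has overlap $1<\sqrt3=W(1,1,1)$.

Conversely, assume (E) and suppose $X$ is not hyperbolic. By (F1), some asymptotic cone is not an $\mathbb R$-tree. By Lemma 6 and Proposition 12, the Euclidean plane is finitely representable in that cone. It is therefore finitely representable in $X$, with arbitrarily large scale factors $r$. This is the rigidity statement of the introduction.

We show that (S) fails. Given $\theta<1$ and $(s_0,t_0,d_0)$, choose $x,y\in\mathbb R^2$ at distance $d_0$. The open discs of radii $s_0,t_0$ about these points intersect, and their intersection is dense in the closed lens. So it contains points $z,z'$ with $|z-z'|>\theta W(s_0,t_0,d_0)$.

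Take a sufficiently accurate large copy $f$ of $\{x,y,z,z'\}$ in $X$, and put $r'=|f(x)f(y)|/d_0$. The lens
$$B(f(x),r's_0)\cap B(f(y),r't_0)$$
has shape $(r's_0,r't_0,r'd_0)$ and contains $f(z)$ and $f(z')$. Its diameter exceeds $\theta r'W(s_0,t_0,d_0)$. Since $r'$ can be arbitrarily large, (S) fails.

For the statement about $\mathbb R$-trees, apply Proposition 12 directly to $X$ and repeat the last two paragraphs, with no requirement that $r'$ be large. ∎
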